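# The minimal expected number of critical points of a random holomorphic section

Claude

*Autonomous unpublished manuscript*

**Abstract.** Douglas, Shiffman and Zelditch asked which positively curved metric on an ample line bundle minimizes the expected number of critical points of a random holomorphic section. They conjectured that on $\mathbb{CP}^2$ it is the Fubini–Study metric. We disprove this conjecture and determine the infimum to leading order on every polarized manifold $(M,L)$ of dimension $m\ge2$. For $L^N$ it is $c_1(L)^mN^m+O(N^{m-1})$, which matches the topological lower bound. Canonical metrics exceed it by a factor greater than $3/2$. They also fail to minimize on curves. In contrast, we prove the conjecture of the same authors that the Calabi functional has a positive coefficient in the fixed-metric expansion, for every dimension and Morse index.

## 1. Introduction

Let $E$ be a very ample line bundle on a connected projective manifold $M$ of dimension $m$. Put $dd^c=\frac{i}{2\pi}\partial\bar\partial$, and let $P(E)$ be the set of smooth metrics $h=e^{-\phi}$ on $E$ with $dd^c\phi>0$. Each such metric defines an inner product on $H^0(M,E)$:
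$$\operatorname{Hilb}(h)(s)=\int_M|s|_h^2\,(dd^c\phi)^m .$$

Let $s$ be the Gaussian section determined by an inner product $H$. Write $\mathcal N(h,H)$ for the expected number of critical points of $\log|s|_h^2$ off the zero set of $s$. Write $\mathcal N_q(h,H)$ for the expected number of Morse index $q$, where $m\le q\le 2m$. The invariants of Douglas, Shiffman and Zelditch [DSZ1, DSZ2] are
$$\mathcal N(h)=\mathcal N(h,\operatorname{Hilb}(h)),\qquad \mathcal N_q(h)=\mathcal N_q(h,\operatorname{Hilb}(h)).$$
Their basic problem is to minimize $\mathcal N$ over $P(E)$.

### Previous results

Let $L$ be ample, $E=L^N$ and $V=c_1(L)^m$. The signed count is topological:
$$\sum_q(-1)^{q-m}\mathcal N_q(h)=c_m(T^*M\otimes L^N)=VN^m+O(N^{m-1}).\tag{1}$$
This is a lower bound for $\mathcal N(h)$.

For a fixed $h\in P(L)$, [DSZ2] gives a full expansion of $\mathcal N_q(h^N)$. The total satisfies $\mathcal N(h^N)\sim n(m)VN^m$, where $n(m)$ is universal, with $n(1)=5/3$ and $n(2)=59/27$. Baugher [Ba1] proved $n(m)>2(m+1)/(m+2)$.

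The first metric-dependent term of $\mathcal N_q(h^N)$ is $\beta_{2q}(m)N^{m-2}$ times the Calabi functional $\int_M\rho_h^2\,d\mathrm{Vol}_h$. In [DSZ2] it is conjectured that every $\beta_{2q}(m)$ is positive, and this is checked for $m\le5$. Baugher [Ba2] proved $\sum_q\beta_{2q}(m)>0$ and $\beta_{2m}(m)>0$, leaving the other indices open.

For the Fubini–Study metric on $\mathcal O(N)\to\mathbb{CP}^2$,
$$\mathcal N(h_{FS}^N)=\frac{59N^5-231N^4+375N^3-310N^2+132N-24}{(3N-2)^3}.\tag{2}$$
The introduction of [DSZ1] conjectures that (2) is the minimum over all positively curved connections. The introduction of [DSZ2] conjectures that $\mathcal N$ is unbounded above. To my knowledge, the best previous asymptotic bounds on $\inf\mathcal N$ were $VN^m$ from below and $n(m)VN^m$ from above.

### New results

**Theorem 1.** *Let $L$ be ample on a projective manifold of dimension $m\ge2$. Then*
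$$\inf_{h\in P(L^N)}\mathcal N(h)=VN^m+O(N^{m-1}).$$
*More precisely, there are $h_N\in P(L^N)$ with $\mathcal N_m(h_N)=VN^m+O(N^{m-1})$ and $\mathcal N_q(h_N)=O(N^{m-1})$ for all $q>m$. For $\mathcal O(N)\to\mathbb{CP}^m$,*
$$\sum_{j=0}^m(-1)^{m-j}(N-1)^j\le\inf\mathcal N\le\sum_{j=0}^m(N-1)^j+C_m\log(2N).$$

Thus the powers of every fixed metric, including Kähler–Einstein and extremal ones, exceed the infimum by the asymptotic factor $n(m)>3/2$. Section 3 gives a shorter argument that (2) is not minimal for any $N\ge34$. It also proves that $\sup\mathcal N=\infty$.

**Theorem 2.** *Let $E$ have sufficiently large degree $e$ on a curve of genus $g$. Then*
$$\inf_{h\in P(E)}\mathcal N(h)\le\tfrac{41}{25}e+2g+9 .$$

Since $41/25<5/3$, constant curvature metrics do not minimize in large degree. I do not determine the optimal constant on curves.

**Theorem 3.** *For all $m\ge1$ and $m\le q\le2m$,*
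$$\beta_{2q}(m)=\frac{\pi^{-\binom{m+2}2}}{(m+1)(m+2)(m+3)}\int_{S_q}|x|^2\,\bigl|\det(2XX^*-|x|^2I)\bigr|\,e^{-\operatorname{Tr}XX^*-|x|^2}dX\,dx>0 .$$
*Here $S_q\subset\operatorname{Sym}(m,\mathbb C)\times\mathbb C$ is the set where $2XX^*-|x|^2I$ has $q-m$ negative eigenvalues.*

So, of two fixed metrics, the one with smaller Calabi energy eventually has fewer expected critical points of every index. Theorems 1 and 2 show that this comparison fails, even at leading order, when the competitor may depend on $N$.

### Idea of the proof of Theorem 1

For a fixed Gaussian measure, concentrating the curvature along a flag of subvarieties nearly achieves (1). The difficulty is that $\operatorname{Hilb}(h)$ degenerates along with $h$.

We override this degeneration by digging a deep plurisubharmonic well along a thin holomorphic disc. The well determines $\operatorname{Hilb}(h)$, but it creates only $O(\log N)$ critical points. Its floor follows the twisted curve $w_1=\zeta^n$, which is why we need $m\ge2$. This shape was suggested by lacunary constructions of complete pluripolar sets [LMP, Ed].

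## 2. Preliminaries

Put $d=\dim H^0(M,E)$. Since $E$ is very ample, its sections span 1-jets. Hence almost every section has a smooth zero set and nondegenerate critical points. Constants $C_m$ depend only on $m$.

### Changing the inner product

The law of $[s]\in\mathbb PH^0(M,E)$ is the Fubini–Study volume of $H$. This gives:

**(H)** If $(1-\eta)H\le cH'\le(1+\eta)H$ for some $c>0$ and small $\eta$, then the expectations of any nonnegative function of $[s]$ under $H$ and $H'$ agree up to a factor $1+O_d(\eta)$.

### Definable families

"Definable" refers to the o-minimal structure $\mathbb R_{\mathrm{an},\exp}$. We use two standard facts (see [DM] and [YC, Chapters 3–5]).

**(D1)** In a definable family of sets, the number of connected components is uniformly bounded.

**(D2)** In a definable family of sets of dimension at most $p$ contained in a fixed ball, each set can be covered by $O(\delta^{-p})$ balls of radius $\delta\le1$, uniformly in the family.

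By (D1), the number of nondegenerate critical points is bounded over all sections and all metrics in a definable family. Almost sure limits of these counts therefore pass to expectations. All cutoff functions below are smooth and definable, built from $e^{-1/x}$.

### Counting critical points by a density

Work in a chart $W\subset\mathbb C^m$ over which $E$ is trivial, and fix a smooth real function $\phi_0$ on $W$. In $W\times\mathbb P^m$, write $(z,\xi)$ for $(z,[1:\xi])$. Let $\mathbb P_\infty\subset\mathbb P^m$ be the hyperplane at infinity. Put
$$J_s=\{(z,[s:\partial s-s\,\partial\phi_0])\},\qquad \Psi(A)=\Psi_{H,\phi_0}(A)=\mathbb E_H\,\#(A\cap J_s).$$
If $A$ is the graph of $\partial v$, then $\Psi(A)$ is the expected number of critical points for the weight $\phi_0+v$.

Let $x=(z,\ell)$, where $\ell$ is a line in $\mathbb C^{m+1}$. Then $x\in J_s$ exactly when the image $F_s(x)$ of $(s,\partial s-s\partial\phi_0)(z)$ in $\mathbb C^{m+1}/\ell$ vanishes. This image is a nondegenerate Gaussian vector, with density $p_x$ in a local frame. For a submanifold $A$ of real dimension $2m$, the Kac–Rice formula gives
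$$\Psi(A)=\int_A\psi,\qquad \psi(x,\tau)=p_x(0)\,\mathbb E\bigl[\,|(F_s^*d\mathrm{vol})(\tau)|\ \big|\ F_s(x)=0\bigr].$$
The density $\psi$ is a seminorm in the $2m$-vector $\tau$. It is continuous in $x$, in $H$, and in $\phi_0\in C^2$. Definable sets of dimension less than $2m$ have $\Psi=0$, and each fibre $\{z\}\times\mathbb P^m$ has $\Psi=1$.

Fix a real algebraic embedding of $\mathbb C^m\times\mathbb P^m$ in a Euclidean space. Extend $\psi$ to ambient $2m$-vectors by orthogonal projection.

**Lemma 4.** *Let $\mathcal A$ be a definable family of subsets of $\mathbb C^m\times\mathbb P^m$ of dimension at most $2m$. There is a constant $C$, depending only on $\mathcal A$, with the following property. Suppose that $A_n\in\mathcal A$ lie in a fixed compact subset of $W\times\mathbb P^m$, and that all their accumulation points as $n\to\infty$ lie in a compact definable set $A_\infty\subset W\times\mathbb P^m$ of dimension at most $2m$. Then*
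$$\limsup_n\Psi(A_n)\le C\,\Psi(A_\infty).$$

In particular, $C$ does not depend on $E$, $H$ or $\phi_0$.

*Proof.* Put $p=2m$. By (D1) and the area formula there is $\mu=\mu(\mathcal A)$ such that
$$\int_{A\cap B}|dx_I|\le\mu\operatorname{vol}\bigl(x_I(A\cap B)\bigr)\tag{3}$$
for all $A\in\mathcal A$, all balls $B$, and all orthogonal projections $x_I$ to $\mathbb R^p$. Hence $\operatorname{vol}(A\cap B_r)\le Cr^p$.

Fix $\eta>0$. The points near which $A_\infty$ is not a $C^1$ manifold of dimension $p$ form a compact definable set of smaller dimension. Cover it by finitely many open balls with $\sum r^p<\eta$. These balls contribute $O(\eta)$ to $\Psi(A_n)$.

Each remaining point $x\in A_\infty$ is the centre of a ball $B$, of radius $r$, such that:

- $A_\infty\cap\bar B$ lies within $\eta r$ of the tangent plane at $x$;
- $A_\infty\cap B$ has volume at least $c_pr^p$;
- both $\psi$ (on unit $p$-vectors) and the tangent plane of $A_\infty$ vary by at most $\eta$ in $B$.

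Choose orthonormal coordinates in which the tangent plane is $e_{I_0}$. For unit $\tau$ and $y\in B$, the seminorm property gives
$$\psi(y,\tau)\le\psi(x,e_{I_0})|\tau_{I_0}|+O\Bigl(\eta+\sum_{I\ne I_0}|\tau_I|\Bigr).$$
For large $n$, the set $A_n\cap B$ lies within $2\eta r$ of the tangent plane. Its projections with $I\ne I_0$ then have volume $O(\eta r^p)$. By (3),
$$\int_{A_n\cap B}\psi\le C\bigl(\psi(x,e_{I_0})+O(\eta)\bigr)r^p\le C'\int_{A_\infty\cap B}\bigl(\psi+O(\eta)\bigr),$$
where $C'$ depends only on $\mathcal A$. Besicovitch's theorem and compactness give a finite subcover whose overlap is bounded in terms of the ambient dimension. Sum over this subcover and let $\eta\to0$. ∎

## 3. Flag metrics and point wells

Fix $a$ with $L^a$ very ample, and fix general sections $\sigma_0,\dots,\sigma_{m-1}$ of $L^a$. Put $M_0=M$ and $M_{j+1}=M_j\cap\{\sigma_j=0\}$. Let $E=L^N$ be very ample and $\nu=N/a$. Define
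$$e_j=c_{m-j}\bigl(\Omega^1_{M_j}(\log M_{j+1})\otimes E\bigr)\quad(j<m),\qquad e_m=\#M_m,\qquad B_N=\sum_{j=0}^me_j .$$
Then $e_0=VN^m+O(N^{m-1})$ and $B_N-e_0=O(N^{m-1})$. For a linear flag in $\mathbb{CP}^m$ we have $e_j=(N-1)^{m-j}$.

Let $h_\infty=|\sigma_0|^{-2\nu}$. This is a flat metric on $E$ over $M\setminus M_1$.

**Lemma 5.** *Let $H$ be an inner product and $\eta>0$. There are definable metrics $h_0\in P(E)$, arbitrarily close to $h_\infty$ in $C^2_{\rm loc}(M\setminus M_1)$, such that*
$$|\mathcal N(h_0,H)-B_N|<\eta,\qquad \mathcal N_m(h_0,H)>e_0-\eta .$$

*Proof.* Let $\varphi_m$ be a Fubini–Study weight on $L^a$, and put
$$\varphi_j=\log\bigl(|\sigma_j|^2+t_je^{\varphi_{j+1}}\bigr),\qquad t_j>0 .$$
These are again Fubini–Study weights, so they are positively curved. Take $h_0=e^{-\nu\varphi_0}$.

We claim that for almost every $s$, and all sufficiently small $t_j$,
$$\#\operatorname{Crit}\bigl(\log|s|^2-\nu\varphi_j;M_j\bigr)=e_j+\#\operatorname{Crit}\bigl(\log|s|^2-\nu\varphi_{j+1};M_{j+1}\bigr).$$
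Write $\sigma=\sigma_j$, $t=t_j$ and $\varphi=\varphi_{j+1}$. On $M_j$ the critical point equation is
$$\frac{\partial s}{s}=\nu\,\frac{\bar\sigma\,d\sigma+te^\varphi\partial\varphi}{|\sigma|^2+te^\varphi}.$$

Away from $M_{j+1}$, its limit is $ds-\nu s\,d\sigma/\sigma=0$. The left side is a holomorphic section of $\Omega^1_{M_j}(\log M_{j+1})\otimes E$. For generic $s$ its zeros are nondegenerate and none lies on $M_{j+1}$, so there are $e_j$ of them. They are critical points of a pluriharmonic function, so their index is $m-j$.

Now suppose that solutions converge to $p\in M_{j+1}$ as $t\to0$. Use coordinates $(\sigma,y)$ on $M_j$. The $y$-equations give $\partial_ys=O(|s|)$, so $s(p)\ne0$ for generic $s$. The $\sigma$-equation then gives $|\sigma|\le C(|\sigma|^2+t)$. Hence $\sigma=t\hat\sigma$ with $\hat\sigma$ bounded. In the variables $(\hat\sigma,y)$ the equations converge in $C^1$ to
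$$\partial_y\log s=\nu\,\partial_y\varphi,\qquad \partial_\sigma\log s=\nu\bigl(e^{-\varphi}\overline{\hat\sigma}+\partial_\sigma\varphi\bigr),$$
with coefficients evaluated at $(0,y)$. This system has exactly one nondegenerate solution for each critical point on $M_{j+1}$. The implicit function theorem proves the claim.

Pass to expectations using (D1), and choose $t_{m-1},\dots,t_0$ small, in that order. ∎

**Proposition 6.** *For every integer $K\ge d$, the number $B_N+2K$ lies in the closure of $\{\mathcal N(h):h\in P(E)\}$. In particular, $\inf\mathcal N\le B_N+2d$ and $\sup\mathcal N=\infty$.*

*Proof.* Choose distinct $p_1,\dots,p_K\notin M_1$ such that no nonzero section vanishes at all of them. Apply Lemma 5 to the inner product $\sum|s(p_i)|^2_{h_\infty}$. By (H), we obtain $h_0=e^{-\phi_0}$ with $\mathcal N(h_0,H)$ arbitrarily close to $B_N$, where $H=\sum|s(p_i)|_{h_0}^2$.

Take coordinates $z_i$ centred at $p_i$ and cutoffs $\chi_i$ with disjoint supports, equal to 1 near $p_i$. Put
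$$\phi=\phi_0+\epsilon\sum_i\chi_i\log(|z_i|^2+\delta^2).$$
This weight is positively curved for small $\epsilon$, uniformly in $\delta\le1$.

Fix $\epsilon$ and write $z_i=\delta Z$. On compact sets in $Z$,
$$\delta^{2\epsilon}e^{\phi_0-\phi}(dd^c\phi)^m\longrightarrow(1+|Z|^2)^{-\epsilon}\bigl(\epsilon\,dd^c\log(1+|Z|^2)\bigr)^m .$$
Outside the balls $|Z|\le R$ the mass is $O(R^{-2\epsilon})$, because $(dd^c\phi)^m$ has fixed total mass. So $\operatorname{Hilb}(e^{-\phi})\to H$ up to scale as $\delta\to0$. (See [Su] for related results on the image of $\operatorname{Hilb}$.)

For generic $s$, the function $f=\log|s|_{h_0}^2$ is smooth at $p_i$ and $\partial f(p_i)\ne0$. Let $\epsilon\to0$ and $\delta/\epsilon\to0$. Solutions of
$$\partial f=\frac{\epsilon\bar z_i}{|z_i|^2+\delta^2}$$
that tend to $p_i$ satisfy $|z_i|\asymp\epsilon$ or $|z_i|\asymp\delta^2/\epsilon$. The rescaled limiting equations are $\partial f(p_i)=\bar Z/|Z|^2$ and $\partial f(p_i)=\bar Z$. Each has exactly one solution, which is nondegenerate. So exactly $2K$ critical points are added. Now apply (D1) and (H). ∎

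On $\mathbb{CP}^2$ we have $B_N+2d=2N^2+2N+3$. Subtracting this from (2) gives
$$\frac{N(5N^4-177N^3+330N^2-204N+40)}{(3N-2)^3},$$
which is positive for $N\ge34$. This disproves the conjecture of [DSZ1].

Point wells cost $2d\sim2VN^m/m!$ critical points. The next two sections reduce the cost to $O(\log d)$.

## 4. A thin disc

From now until the end of Section 6, assume $m\ge2$.

Choose coordinates $(t,w)\in\mathbb C\times\mathbb C^{m-1}$ on a small polydisc in $M\setminus M_1$ such that no nonzero section vanishes identically on $\{w=0\}$. For example, straighten the Zariski dense germ $(t,e^t-1,\dots,e^{t^{m-1}}-1)$, written in algebraic local coordinates. Trivialize $E$ by a holomorphic frame of $h_\infty$-norm 1.

Move the origin along $\{w=0\}$ to a point where the Wronskian of the restricted sections is nonzero. The restrictions then have a basis
$$f_j=t^j(1+O(t)),\qquad 0\le j<d .$$
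Put $t=e^\tau$. For large parameters $T$ and $\gamma$, define
$$I=[c-\ell,c+\ell]=[-(d+2)T,-T],\qquad Q(\tau)=\frac{(\tau+(d+1)T)^2}{T},$$
$$\rho=\tanh\frac{\gamma\ell}2,\qquad \zeta=\frac1\rho\tanh\frac{\gamma(\tau-c)}2,\qquad G=\log|1-\rho^2\zeta^2|+\operatorname{Re}Q(\tau).$$
Let $\Delta=\{|\zeta|\le1,\ w=0\}$, taken in the strip $|\operatorname{Im}\tau|<\pi/(2\gamma)$, and let $\Gamma$ be its boundary circle. The function $G$ is harmonic in $\zeta$ near the closed disc.

In the coordinates $(\zeta,w)$, let $\Sigma$ be the union of $\Delta\times\mathbb P_\infty$ and the sets
$$\{z\in\Delta,\ \xi_\zeta=f_\zeta\},\qquad\{z\in\Gamma,\ \zeta(\xi_\zeta-f_\zeta)\in\mathbb R\},\qquad f\in\{0,G\}.$$
The component $\xi_w$ is unrestricted. These sets are the conormal bundles of $\Delta$ and $\Gamma$, together with their translates by $\partial G$. The set $\Sigma$ is compact, definable and of dimension $2m$.

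**Lemma 7.** *The parameters $T$ and $\gamma$ can be chosen so that the inner product $H_1=\int_\Gamma|s|^2e^{-G}d\theta$, where $\theta=\arg\zeta$, satisfies*
$$\Psi_{H_1,0}(\Sigma)\le C_m\log d .$$

*Proof.* **Step 1: the interval.** Let $H_0=\int_I|s|^2e^{-Q}d\tau$. We show that for large $T$, the function $\log|s|$ has on average at most $2+\log d$ critical points on $I$.

Put $y=\tau+(d+1)T\in[-T,dT]$. Rescale the basis to
$$\tilde f_j=e^{jy-j^2T/2}(1+O(e^\tau)).$$
Its Gram matrix is $\sqrt{\pi T}\,\bigl(e^{-(j-k)^2T/4}+o(1)\bigr)$. By (H) we may take $s=\sum a_j\tilde f_j$ with independent standard Gaussians $a_j$.

Fix generic coefficients and let $T\to\infty$. Put $u_j=(a_{j+1}/a_j)e^{y-(j+1/2)T}$. For $1\le j\le d-2$, the terms $j$ and $j+1$ dominate on $[jT,(j+1)T]$. There
$$\frac{s'}s=j+\frac{u_j}{1+u_j}+o(1)$$
uniformly in $C^1$. Critical points are the zeros of $\operatorname{Re}(s'/s)$. The real part of the main term vanishes when $u_j$ lies on the circle with diameter $[-1,-j/(j+1)]$. The ray traced by $u_j$ has uniformly distributed direction. So the expected number of crossings is
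$$\frac2\pi\arcsin\frac1{2j+1}\le\frac1{2j+1}.$$

On $[-T,T]$ we have $s'/s=\frac{u_0}{1+u_0}(1+o(1))$, with relative error small in $C^1$, because $e^\tau=o(|u_0|)$. The equation $\operatorname{Re}u_0+|u_0|^2=0$ has at most one solution on a ray. For $y\ge(d-1)T$ we have $s'/s\to d-1\ne0$. Bounded convergence, justified by (D1), proves the claim. Fix such a $T$.

**Step 2: the disc.** Let $\gamma\to\infty$. With $\tau-c=x_1+ix_2$, the disc is the convex set
$$\cos(\gamma x_2)\ge\frac{\cosh(\gamma x_1)}{\cosh(\gamma\ell)},\qquad|x_2|<\frac\pi{2\gamma}.$$
It shrinks to $I$, and the tangent of $\Gamma$ becomes horizontal away from the endpoints. On $\Gamma$,
$$e^{-G}d\theta=\frac{\gamma}{2\rho}\,e^{-\operatorname{Re}Q}|d\tau| .$$
Hence $H_1\to H_0$ up to scale. Also
$$\partial_\tau G=-\frac\gamma2\tanh\frac{\gamma(\tau-c)}2+\frac12Q'(\tau).$$
So away from $c$ and $c\pm\ell$, both the gradient of $G$ and its tangential derivative along $\Gamma$ tend to infinity in absolute value.

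In the coordinates $(\tau,w)$, every accumulation point of the sets $\Sigma$ therefore lies in one of the following:

- the conormal bundle $\{\tau\in I,\ w=0,\ \operatorname{Re}\xi_\tau=0\}$;
- the three fibres over $c$ and $c\pm\ell$;
- the set $I\times\mathbb P_\infty$, of dimension $2m-1$.

By Step 1, their union has $\Psi_{H_0,0}\le5+\log d$. The sets $\Sigma$ belong to one definable family depending only on $m$, with parameters $\gamma,c,\ell$ and the coefficients of $Q$. Lemma 4 and (H) finish the proof. ∎

## 5. A well along the disc

**Proposition 8.** *Let $\Delta$, $G$ and $\Sigma$ be as above. Let $h_0=e^{-\phi_0}\in P(E)$ and $H=\int_\Gamma|s|_{h_0}^2e^{-G}d\theta$. There are a neighbourhood $U$ of $\Delta$ and metrics $h_n\in P(E)$, equal to $h_0$ outside $U$, such that:*

1. *$\operatorname{Hilb}(h_n)\to H$ up to scale;*
2. *the $H$-expected number of critical points for $h_n$ in $U$ has upper limit at most $C_m\bigl(1+\Psi_{H,\phi_0}(\Sigma)\bigr)$.*

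In this section $n\to\infty$, and $O$-constants may depend on all the fixed data.

### 5.1. Construction

Take $U=\{|\zeta|\le R,\ |w|\le r\}$ inside the chart, with $1<R<\min(1.2,1/\rho)$. Choose $r<1$ so small that $h_0$ has at most one expected critical point in $U$. Let $\chi$ be a cutoff supported in the interior of $U$ and equal to 1 near $\Delta$, depending definably on $R$ and $r$.

Put
$$\epsilon=n^{-1/4},\qquad K=n^{1/2},\qquad k=n^{20},\qquad\sigma=w_1-e^{i\alpha}\zeta^n,$$
where $\alpha\in[0,2\pi)$. Define
$$b(\zeta)=-30\log n+\begin{cases}0,&|\zeta|\le1,\\ n^{1/8}e^{-1/(|\zeta|^2-1)},&|\zeta|>1.\end{cases}$$
The function $b$ is smooth and subharmonic for $|\zeta|\le R$. The well is
$$v=\frac\epsilon k\log S,\qquad S=|w|^{2k}+e^{kb}|\sigma|^2+e^{k(G-K)/\epsilon}.\tag{4}$$
Each summand of $S$ has plurisubharmonic logarithm, so $v$ is smooth and plurisubharmonic. Set $h_{n,\alpha}=h_0e^{-\chi v}$. All estimates below are uniform in $\alpha$.

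Let $\lambda_1,\lambda_2,\lambda_3$ be the three summands of $S$ divided by $S$. Then
$$\partial_wv=\epsilon\lambda_1\frac{\bar w}{|w|^2}+\frac{\epsilon\lambda_2}{k\sigma}(1,0,\dots,0),\tag{5}$$
$$\partial_\zeta v=\epsilon\lambda_2b_\zeta+\lambda_3G_\zeta-\frac{\epsilon\lambda_2}{k\sigma}\,ne^{i\alpha}\zeta^{n-1}.\tag{6}$$

### 5.2. The graph of the differential

**Lemma 9.** *Let $\Lambda_{n,\alpha}$ be the graph of $\xi=\partial(\chi v)$ over $U$.*

*(a) $v\to0$ in $C^1_{\rm loc}(U\setminus\Delta)$.*

*(b) Every accumulation point of the graphs $\Lambda_{n,\alpha}$ lies in $\Sigma\cup\{\xi=0\}$.*

*(c) For each $\theta$, the part of $\bigcup_\alpha\Lambda_{n,\alpha}$ over $\{\arg\zeta=\theta\}$ lies within $O(n^{-2})$ of a set $Y_{n,\theta}$ of dimension at most $2m-1$. The sets $Y_{n,\theta}$ belong to a bounded definable family, and the estimate is uniform in $\theta$.*

*Proof.* Put $A=\max(|w|^2,e^b)$. We treat two regions.

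**Outer region: $A\ge n^{-20}$.** Here $\lambda_3\le e^{-k}$.

If $|\zeta|\le1+n^{-1/2}$, then $e^b\le2n^{-30}$ and $|w|^2\ge n^{-20}$. So $\lambda_2$ and $\lambda_2|\partial\sigma/\sigma|$ are at most $e^{-k}$. If instead $|\zeta|\ge1+n^{-1/2}$, then $1\le|\sigma|\le e^n$ and $|\partial\sigma/\sigma|=O(n)$. In both cases
$$v=\epsilon\log A+O(n/k),\qquad \partial v=\epsilon\lambda_1\partial\log|w|^2+\epsilon(1-\lambda_1)\partial b+O(n/k).$$
There are three possibilities.

- If $\log|w|^2-b\ge n^2/k$, then $\lambda_1=1-O(e^{-n})$.
- If $\log|w|^2-b\le-n^2/k$, then both $\lambda_1$ and $\lambda_1/|w|=\lambda_1^{1-1/(2k)}S^{-1/(2k)}$ are $O(e^{-n})$.
- Otherwise, multiplying $w$ by $1+O(n^2/k)$ moves the point onto $\{|w|^2=e^b\}$. This changes $\partial\log|w|^2$ by $O(n^{-8})$.

So $(z,\xi)$ is within $O(n^{-2})$ of the graph of $\partial(\chi\epsilon\log A)$, completed along the corner $\{|w|^2=e^b\}$ by the segments joining the two one-sided differentials. At fixed $\theta$ this set has dimension $2m-1$. This proves (c) in the outer region.

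In this region $v\to0$ and $\epsilon\,\partial b\to0$ uniformly, so $\xi_\zeta\to0$. Near a point outside $\Delta$, either $|w|$ is bounded below or $b\to+\infty$. In both cases $\partial_wv\to0$. This proves (a), and it proves (b) in the outer region.

**Inner region: $A<n^{-20}$.** Here $|w|<n^{-10}$, $|\zeta|\le1+o(1)$ and $\chi=1$.

If $|\xi|\ge n^2$, the point is within $O(n^{-2})$ of $\{w=0\}\times\mathbb P_\infty$. At fixed $\theta$ this set has dimension $2m-1$. Limits with $\xi\to\infty$ lie in $\Delta\times\mathbb P_\infty$.

So assume $|\xi|\le n^2$. The variable $\xi_w$ has $2m-2$ real dimensions. For (c) it therefore suffices to show that $(|\zeta|,\xi_\zeta)$ lies within $O(n^{-2})$ of a definable curve depending on $n$ and $\theta$.

From (4) and (5),
$$\frac{\lambda_1}{|w|}\le S^{-1/(2k)}\le e^{n^{3/4}},\qquad\frac{\epsilon\lambda_2}{k|\sigma|}\le2e^{n^{3/4}}.\tag{7}$$
Call the index $i$ *active* if $\lambda_i>n^{-4}$. We need two facts.

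*(i) If 2 is active, then $|\sigma|\ge e^{-n}$ and 3 is not active.* The bound follows from (7). If 3 were active, we would have
$$|\sigma|^2\le n^4e^{k((G-K)/\epsilon-b)}\le e^{-k},$$
contradicting the bound.

*(ii) If 1 is active, then $|w|=|\zeta|^n(1+O(n^{-3}))$ and $|\zeta|\ge1-o(1)$.* The first term of (5) has norm at least $n^5$, while the sum has norm at most $n^2$. So the two terms cancel up to relative error $n^{-3}$. This forces $|w_j|\le n^{-3}|w|$ for $j\ge2$, and $|\sigma|\le2n^4|w|/k$. The first assertion follows. The second follows because (7) gives $|w|\ge n^{-4}e^{-n^{3/4}}$.

Suppose that $|\zeta|\le\rho_0$ for a fixed $\rho_0<1$. By (i) and (ii), $\lambda_3$ is within $2n^{-4}$ of 0 or 1. By (6) and (7), $\xi_\zeta$ is then within $O(n^{-4})$ of $0$ or $G_\zeta$. This proves (c) for $|\zeta|\le1/2$, and (b) over the interior of $\Delta$.

For $|\zeta|\ge1/2$, combine (5) and (6):
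$$\zeta\xi_\zeta+n\sum_jw_j\xi_{w_j}=n\epsilon\lambda_1+\epsilon\lambda_2\zeta b_\zeta+\lambda_3\zeta G_\zeta+\frac{n\epsilon}k\lambda_2 .$$
Put $\ell_1=n\epsilon\log|\zeta|^2$, $\ell_2=\epsilon b$ and $\ell_3=G-K$. Then
$$\xi_\zeta=\sum_i\lambda_i\,\partial_\zeta\ell_i+O(n^{-7}).\tag{8}$$
The first and second derivatives of each $\ell_i$ are $O(n)$. If only one index $i$ is active, then $\xi_\zeta=\partial_\zeta\ell_i+O(n^{-3})$, as required.

Otherwise, by (i), the active indices are $1$ and exactly one $i\in\{2,3\}$. Take logarithms in $n^{-4}\le\lambda_1/\lambda_i\le n^4$ and use (i) and (ii). This gives $\ell_1-\ell_i=O(n^{-3})$.

Along the ray $\arg\zeta=\theta$, the function $\ell_1-\ell_i$ has derivative at least 1. It changes sign between $|\zeta|=1/2$ and $|\zeta|=1$. So $\zeta$ is within $O(n^{-3})$ of its unique zero $\zeta_*$. By (8), $\xi_\zeta$ is within $O(n^{-2})$ of the segment from $\partial_\zeta\ell_1(\zeta_*)$ to $\partial_\zeta\ell_i(\zeta_*)$. This completes (c).

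Finally, suppose that $|\zeta|\to1$ and $\xi$ has a finite limit. By (8),
$$\zeta\xi_\zeta=n\epsilon\lambda_1+\lambda_3\zeta G_\zeta+o(1).$$
Hence $\lambda_1\to0$. By (i), $\lambda_3$ tends to 0 or 1 along a subsequence. Since $n\epsilon\lambda_1$ is real, the limit lies in $\Sigma$. This completes (b). ∎

By (a), the terms of $dd^c(\chi v)$ involving derivatives of $\chi$ tend to zero. Hence $h_{n,\alpha}\in P(E)$ for large $n$.

### 5.3. The number of critical points

The graphs $\Lambda_{n,\alpha}$ do not form a definable family, because of the oscillation in $\zeta^n$. We remove it by averaging over $\alpha$.

Write $z=(\theta,y)$ with $y=(|\zeta|,w)$. In (4)–(6), replace $e^{i\alpha}\zeta^n$ by $e^{i\beta}|\zeta|^n$, where $\beta$ is an independent angle. This gives a map $\Phi_n(z,\beta)$ such that, for $\zeta\ne0$, the graph $\Lambda_{n,\alpha}$ is parametrized by
$$z\longmapsto\Phi_n(z,\alpha+n\theta).$$
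The maps $\Phi_n$ are definable jointly in $z$, $\beta$, the real parameter $n$, and the parameters of $G$ and $\chi$. The resulting family depends only on $m$.

The tangent $2m$-vector of the parametrization is $(\partial_\theta\Phi_n+n\,\partial_\beta\Phi_n)\wedge\partial_y\Phi_n$, where $\partial_y\Phi_n$ denotes the wedge of the $2m-1$ partial derivatives. Since $\psi$ is a seminorm,
$$\frac1{2\pi}\int_0^{2\pi}\Psi(\Lambda_{n,\alpha})\,d\alpha\le\sup_\beta\Psi\bigl(\operatorname{im}\Phi_n(\cdot,\beta)\bigr)+O(n)\sup_\theta\iint|\partial_\beta\Phi_n\wedge\partial_y\Phi_n|\,d\beta\,dy .$$

By Lemma 9(b), Lemma 4 and the choice of $r$, the first term has upper limit at most $C_m(1+\Psi(\Sigma))$.

For the second term, fix $\theta$. By Lemma 9(c) and (D2), the image of $(\beta,y)\mapsto\Phi_n$ is covered by $O(n^{2(2m-1)})$ balls of radius $n^{-2}$. Each of its coordinate projections to $\mathbb R^{2m}$ therefore has volume $O(n^{-2})$. By (D1), the projected maps have uniformly bounded finite fibres. The area formula shows that the double integral is $O(n^{-2})$. So the second term is $O(1/n)$.

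Choose $\alpha_n$ for which $\Psi(\Lambda_{n,\alpha_n})$ is at most the average, and put $h_n=h_{n,\alpha_n}$. This proves part 2 of Proposition 8.

### 5.4. The inner product

Put $\kappa=n\epsilon^m/k$. Part 1 of Proposition 8 follows from the weak convergence
$$\kappa^{-1}e^{-K}e^{-\chi v}\bigl(dd^c(\phi_0+\chi v)\bigr)^m\longrightarrow e^{-G}\,\frac{d\theta}{2\pi}\Big|_\Gamma,\tag{9}$$
which we now prove.

Let $\Omega_t=\{v-G<-t\}$. On $\Omega_{K/4}$, both $|w|$ and $|\sigma|$ tend to zero uniformly, so $|\zeta|^n\le1/2$. Hence $\Omega_{K/4}$ is relatively compact in $\{|\zeta|<1,\ |w|<r\}$. On it we have $\chi=1$ and $b=-30\log n$.

Write $G=\operatorname{Re}g$ with $g$ holomorphic. Define a holomorphic map to $\mathbb C^{m-1}\times\mathbb C$ by
$$F=(F',F'')=\bigl(e^{(K-g)/(2\epsilon)}w,\ \ n^{-15k}e^{k(K-g)/(2\epsilon)}\sigma\bigr).$$
For $|\zeta|<1$,
$$v=G-K+\frac\epsilon k\log\bigl(1+|F'|^{2k}+|F''|^2\bigr).\tag{10}$$
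Thus $(dd^cv)^m=(\epsilon/k)^mF^*\mu$, where $\mu=\bigl(dd^c\log(1+|y'|^{2k}+|y''|^2)\bigr)^m$.

**The model measure.** The measure $\mu$ is invariant under $U(m-1)\times U(1)$. Compute it in the variables $\log|y'|^2$ and $\log|y''|^2$, in which the potential has gradient $(k\lambda_1,\lambda_2)$. Its image under $(\lambda_1,\lambda_2)$ is
$$m(m-1)k^{m-1}\lambda_1^{m-2}\,d\lambda_1\,d\lambda_2$$
on the standard triangle. So $\mu$ has mass $k^{m-1}$. Since $|y'|^{2k}=\lambda_1/\lambda_3$ and $|y''|^2=\lambda_2/\lambda_3$, a fraction $1-o(1)$ of this mass lies in
$$\mathcal G=\{|y'_1|\ge1/n,\ |(y',y'')|\le n\}.$$

**The fibres of $F$.** For $y\in\mathcal G$, the equation $F=y$ determines $w$ from $\zeta$ and reduces to
$$e^{i\alpha}\zeta^n=y'_1e^{(g-K)/(2\epsilon)}-y''n^{15k}e^{k(g-K)/(2\epsilon)}.$$
On $|\zeta|\le R$, the last term is $O(e^{-k})$ times the preceding one. So the equation has the form $\zeta^n=e^{\Theta(\zeta)}$, where $\Theta$ is holomorphic, $\operatorname{Re}\Theta<0$, and $\|\Theta\|_{C^1}=O(n^{3/4})$ on the closed unit disc.

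Each map $\zeta\mapsto e^{2\pi ij/n}e^{\Theta(\zeta)/n}$ is a contraction of the closed disc. There are therefore exactly $n$ solutions, all simple, and the $j$th lies within $O(n^{-1/4})$ of $e^{2\pi ij/n}$. At these points $w=o(1)$, and $v=G-K+o(1)$ by (10).

By (10), $F$ maps $\Omega_{K/4}$ properly to a connected domain containing $\mathcal G$. Its degree is therefore $n$, and
$$\int_{\Omega_{K/4}}(dd^cv)^m=(1+o(1))\kappa .$$
All but $o(\kappa)$ of this mass lies over $\mathcal G$, where the fibres equidistribute on $\Gamma$. Also $e^{-v}\le e^{K-G}$ everywhere. Hence
$$\kappa^{-1}e^{-K}\,\mathbf 1_{\Omega_{K/2}}\,e^{-v}(dd^cv)^m\longrightarrow e^{-G}\frac{d\theta}{2\pi}\Big|_\Gamma .$$

**The remaining terms.** Choose constants with $0\le\phi_0+c_0\le C_0$ on $U$. Put
$$u=v-G,\qquad\tilde u=-\frac K2+\frac K{4C_0}(\phi_0+c_0).$$
Then $\Omega_{K/2}\subset\{u<\tilde u\}\subset\Omega_{K/4}$. The comparison principle, which for these smooth functions follows from Stokes' theorem, gives
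$$\int_{\{u<\tilde u\}}(dd^c\tilde u)^j\wedge(dd^cu)^{m-j}\le\int_{\{u<\tilde u\}}(dd^cu)^m .$$
So for $j\ge1$, the form $(dd^c\phi_0)^j\wedge(dd^cv)^{m-j}$ has mass $O(\kappa/K)$ on $\Omega_{K/2}$. These terms contribute $O(1/K)$ to (9).

Outside $\Omega_{K/2}$ we have $e^{-\chi v}=O(e^{K/2})$, and the total Monge–Ampère mass is fixed. This region contributes $O(\kappa^{-1}e^{-K/2})$. That tends to zero, since $\kappa$ is a power of $n$ and $K=\sqrt n$. This proves (9) and Proposition 8. ∎

## 6. Proof of Theorem 1

Fix $N$ with $L^N$ very ample. Choose $\Delta$, $G$ and $H_1$ by Lemma 7. Apply Lemma 5 to $H_1$ to obtain $h_0=e^{-\phi_0}$.

In our frame, $\phi_0$ can be made arbitrarily $C^2$-small near $\Delta$. Then $H=\int_\Gamma|s|^2_{h_0}e^{-G}d\theta$ is arbitrarily close to $H_1$. By (H) and the continuity of $\psi$, we can arrange that
$$\mathcal N(h_0,H)\le B_N+1,\qquad\sum_{q>m}\mathcal N_q(h_0,H)\le B_N-e_0+1,\qquad\Psi_{H,\phi_0}(\Sigma)\le C_m\log d .$$

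Now apply Proposition 8. The critical points outside $U$ are unchanged. By (H), for large $n$,
$$\mathcal N(h_n)\le B_N+C_m\log d,\qquad\sum_{q>m}\mathcal N_q(h_n)\le B_N-e_0+C_m\log d .$$
Since $d=O(N^m)$, these bounds and (1) give all the assertions. ∎

## 7. Proof of Theorem 2

The $SU(2)$ ensemble of degree $n$ has $n^2/(3n-2)$ expected local maxima [DSZ1]. For $n=4$ this is $8/5$ maxima for five coefficients, or $8/25<1/3$ per coefficient. We split the curvature into bubbles of this type.

Write $d=e+1-g=\sum_{i\ge1}(n_i+1)$, where each $n_i$ is 4 except for at most four that are 0. At a general point, the vanishing orders of a linear system are consecutive. We can therefore choose distinct points $p_i$ successively so that a section is determined by its $n_i$-jets at the $p_i$. Let $p_0$ be one more point.

For $0<\epsilon<1/2$, put $\alpha_i=n_i+\epsilon$ and $\alpha_0=e-\sum_{i\ge1}\alpha_i$. Then $\alpha_0>0$ for large $e$. Let $\sigma_i$ be the canonical section of $\mathcal O(p_i)$, and let $\varphi_i$ be a real-analytic positively curved weight on that bundle. Define
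$$\phi=\phi_{\rm flat}+\alpha_0\log(|\sigma_0|^2+te^{\varphi_0})+\sum_{i\ge1}\alpha_i\log(|\sigma_i|^2+\delta^2e^{\varphi_i}),$$
where $\phi_{\rm flat}$ is a flat weight on the degree zero $\mathbb R$-line bundle $E-\sum_{i\ge0}\alpha_ip_i$. Then $h=e^{-\phi}\in P(E)$. We let $\delta\to0$, then $t\to0$, then $\epsilon\to0$. At each stage (D1) lets us pass to expectations.

**The limit $\delta\to0$.** Near $p_i$, choose a coordinate with $|\sigma_i|^2e^{-\varphi_i}=|z|^2(1+O(|z|))$, and put $z=\delta Z$. Let $s_{ij}$, for $0\le j\le n_i$, be the basis dual to the Taylor coefficients at the $p_i$.

The function $|\delta^{\alpha_i-j}s_{ij}|_h^2$ is $O((1+|Z|^2)^{-\epsilon})$ near $p_i$ and $O(\delta^{2\epsilon})$ elsewhere. The curvature has fixed mass, and on compact sets in $Z$ it converges to $\alpha_i\,dd^c\log(1+|Z|^2)$. So the Gram matrix of the sections $\delta^{\alpha_i-j}s_{ij}$ converges to a diagonal matrix with entries
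$$c_i\int_{\mathbb C}|Z|^{2j}(1+|Z|^2)^{-\alpha_i-2}\,dA,\qquad c_i>0.$$
By (H), we may take $s=\sum a_{ij}\delta^{\alpha_i-j}s_{ij}$, where the $a_{ij}$ are independent Gaussians with the reciprocal variances.

In the $i$th bubble, $\delta^{-\alpha_i}s\to P_i(Z)=\sum_ja_{ij}Z^j$. Away from the bubbles, $\delta^{-\epsilon}s\to s_\infty=\sum_ia_{in_i}s_{in_i}$. This is a nondegenerate Gaussian section of $E(-\sum n_ip_i)$, which is very ample for large $e$. On the necks $R\delta\le|z|\le1/R$,
$$z\,\partial_z\log|s|_h^2=-\epsilon+O(1/R),$$
so the necks contain no critical points when $R$ is large.

The limiting local maxima are therefore those of $s_\infty$ for the weight with $\delta=0$, together with those of the functions $|P_i|^2(1+|Z|^2)^{-\alpha_i}$ on $\mathbb C$.

**The limit $t\to0$.** By the argument of Lemma 5, $s_\infty$ has one critical point near $p_0$. Its other critical points converge to nondegenerate critical points of a harmonic function, so they are saddles. Thus $s_\infty$ contributes at most one maximum.

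**The limit $\epsilon\to0$.** A bubble with $n_i=0$ contributes one maximum. If $n_i=4$, the law of $[P_i]$ tends to the $SU(2)$ ensemble of degree 4. In the coordinate $W=1/Z$, the logarithm of the function is a smooth function plus $\epsilon\log|W|^2$. A critical point tending to $W=0$ has $|W|\asymp\epsilon$. There the Hessian of $\epsilon\log|W|^2$ dominates, so the point is a saddle. The expected number of maxima in this bubble therefore tends to $8/5$.

Altogether $\inf\mathcal N_2\le\frac8{25}d+5$. By (1), $\mathcal N=2\mathcal N_2+e+2g-2$. The theorem follows. ∎

## 8. Proof of Theorem 3

Consider the measure
$$\pi^{-\binom{m+2}2}\bigl|\det(2XX^*-|x|^2I)\bigr|\,e^{-\operatorname{Tr}XX^*-|x|^2}dX\,dx$$
on $S_q$. Let $b_{0q}$ be its mass, and let $\langle\cdot\rangle$ be the normalized expectation. The formula of [DSZ2, §1] reads
$$\beta_{2q}=\tfrac14b_{0q}\,\bigl\langle1-2|X_{11}|^2+\tfrac12|X_{11}|^4\bigr\rangle .$$

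Let $\mu_1,\dots,\mu_m$ be the eigenvalues of $XX^*$. Put $T=\sum_{j\ge1}\mu_j$ and $T_2=\sum_{j\ge1}\mu_j^2$. Averaging over $X\mapsto UXU^t$ with $U$ unitary, as in [DSZ2], gives $\beta_{2q}=\frac14b_{0q}\langle F\rangle$, where
$$F=1-\frac{4T}{m(m+1)}+\frac{4(T^2+2T_2)}{m(m+1)(m+2)(m+3)}.$$

As in Garcia [Ga], treat $\mu_0=|x|^2/2$ as an additional eigenvalue. The Jacobian of the Takagi factorization is the Vandermonde determinant. So $(\mu_0,\dots,\mu_m)$ has density proportional to
$$\varpi=e^{-T-2\mu_0}\prod_{0\le i<j\le m}|\mu_i-\mu_j|$$
on the part of $\mathbb R_+^{m+1}$ where exactly $q-m$ of the $\mu_j$ are smaller than $\mu_0$.

Integration by parts was also used in [Ba2], after summing over $q$. Here we use the vector fields $\sum_{j=0}^m\mu_j\partial_j$ and $\sum_{j=0}^m\mu_j^2\partial_j$. They are tangent to every wall $\mu_i=\mu_j$ and $\mu_j=0$, so there are no boundary terms for any $q$.

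Put $D=\binom{m+2}2$. Integrating by parts against $\varpi$ with the first field gives
$$\langle(T+2\mu_0)f\rangle=(D+r)\langle f\rangle$$
for every homogeneous polynomial $f$ of degree $r$. The second field gives
$$\langle T_2+2\mu_0^2\rangle=(m+2)\langle T+\mu_0\rangle .$$

Let $Y=\langle\mu_0\rangle$. Taking $f=1$ and $f=T-2\mu_0$ gives
$$\langle T\rangle=D-2Y,\qquad\langle T^2-4\mu_0^2\rangle=(D+1)(D-4Y).$$
The identity from the second field becomes $\langle2T_2+4\mu_0^2\rangle=2(m+2)(D-Y)$. Adding the last two identities cancels $\langle\mu_0^2\rangle$:
$$\langle T^2+2T_2\rangle=\frac{(m+1)(m+2)(m+3)(m+4)}4-2(m^2+4m+6)Y .$$

In $\langle F\rangle$, the terms not involving $Y$ sum to $1-\frac{2(m+2)}m+\frac{m+4}m=0$. What remains is
$$\langle F\rangle=\frac{8Y}{m(m+1)}\Bigl(1-\frac{m^2+4m+6}{(m+2)(m+3)}\Bigr)=\frac{8Y}{(m+1)(m+2)(m+3)} .$$
Since $2Y=\langle|x|^2\rangle$, this proves the theorem. ∎

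As a check, take $q=m$. Then $\mu_0$ is exponential with rate $m+2$, and $b_{0m}=\frac{2(m+1)\,m!}{(m+2)\pi^m}$ by [Ba1]. The theorem gives $\beta_{2m}=\frac{4\,m!}{\pi^m(m+2)^3(m+3)}$, which agrees with [Ba2].
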